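\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\mysection}[1]{\section{\large\bf #1}}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theo}[subsection]{Theorem}
\newenvironment{ssect}[1]{\smallskip\noindent\refstepcounter{subsection}%
{\bf \thesubsection~#1}}{\par\smallskip}
\newenvironment{rem}{\smallskip\noindent\refstepcounter{subsection}%
{\bf \thesubsection}~~{\sc Remark.}}{\par\smallskip}
\newenvironment{ex}{\smallskip\noindent\refstepcounter{subsection}%
{\bf \thesubsection}~~{\sc Example.}}{\par\smallskip}
\newenvironment{proof}{\noindent{\em Proof.}}{~$\blacksquare$\par\smallskip}

\newcommand{\res}{\operatorname{res}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cR}{{\mathcal R}}

\begin{document}

\title{\Large\sc The Polar Boundary via Linear Sections}
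\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Khesin and Rosly that the polar
chains of a complex projective variety form a complex. A chain is cut by
generic hyperplanes, and the compatibility of the boundary operator with
all the defining relations follows from one application of the residue
theorem on a curve.
\end{abstract}


\mysection{Introduction}

In this paper we reprove the theorem on which polar homology rests. In
this theory, due to Khesin and Rosly \cite{KR}, a $k$-chain in a
projective variety $X$ is a combination of triples $(A,f,\alpha)$. Here
$f$ maps a $k$-dimensional projective manifold $A$ to $X$, and $\alpha$
is a $k$-form on $A$ with first order poles. Chains with the same
push-forward $f_*\alpha$ are identified, and the boundary $\partial$ is
given by the residue of $\alpha$.

The theorem \cite[Theorems 3.8 and 3.9]{KR} says that $\partial$
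respects this identification and that $\partial^2=0$. The second
assertion is a check of signs. The difficulty is in the first: the
push-forward is computed at generic points of $f(A)$, while the boundary
lies over a special locus, where $f(A)$ may be singular and $f$ may
ramify or have positive-dimensional fibres.

\begin{ssect}{Earlier proofs.}
The proof in \cite{KR} has two parts. When $\dim f(A)=k$, it uses
Hironaka's theorem and the fact that residue commutes with push-forward
between manifolds (stated as Proposition 2.5 there; for a proof see
\cite[Sect.~2]{GR}). When $\dim f(A)<k$, a separate argument applies the
residue theorem on a generic fibre of $f$. The subsequent papers
\cite{KR2,KRT} refer to this proof.

A second route is indicated in \cite[Remark 4.2]{KR}, with an
acknowledgment to A.~Levin. One views a chain as the current
$u\mapsto\int_A\alpha\wedge f^*u$. One then has to show that these
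singular integrals converge, that the relations are exactly the kernel
of this construction, and that the Cauchy--Stokes formula holds in every
dimension for poles with normal crossings. A much more general
compatibility is given by the trace theorem for residue complexes
(see, e.g., \cite[Theorem 3.4]{Y}).
\end{ssect}

\begin{ex}
The case of curves shows how to avoid all these tools. Let $x$ be a
rational function on a smooth projective curve, and let $\alpha$ be a
1-form with simple poles at points $Q$ where $x$ is finite. For generic
$z\in\C$, the residue theorem for $\alpha/(x-z)$ gives the classical
partial fraction expansion
$$
\sum_{x(P)=z}\frac{\alpha}{dx}(P)\;=\;\sum_Q\frac{\res_Q\alpha}{z-x(Q)}\;.
$$
If $x_*\alpha=0$, the left side vanishes. Then so does the right side,
that is, the residues cancel over each value of $x$. Ramification at the
points $Q$ plays no role. A constant $x$ is also allowed, the left side
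being then an empty sum.
\end{ex}

\begin{ssect}{Linear sections.}
We write the same formula on a generic linear curve section of a
$k$-chain. The argument handles finite sums only and has no cases. Apart
from Bertini's theorem and dimension counts, its one input is the
residue theorem on a curve. This input cannot be avoided, since it is
the theorem itself for $k=1$ and $X$ a point.

Two of the ideas are borrowed. Summing a form over linear sections is
the Abel transform, see \cite{Gr,HP}, and it is known that such traces
can be used to recover the form (cf.\ \cite[Sect.~2]{F}). Dividing
$\alpha$ by a $(k-1)$-form to get a 1-form on a curve is the device used
in \cite{KR} on the fibres of a degenerate map. What we add is to use it
on a linear section instead, with one extra movable pole, so that it
covers all chains at once.
\end{ssect}


\mysection{Preliminaries}

Throughout this section $A$ is a smooth projective variety of pure
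dimension $k$, possibly disconnected, and $f\colon A\to\PP^N$ is a
morphism. Further, $\alpha$ is a rational $k$-form on $A$ with first
order poles, whose polar divisor $V=\cup_iV_i$ has {\em normal
crossings}: the $V_i$ are smooth, and local equations of those passing
through any given point are part of a coordinate system.

\medskip
{\sl a) Residues and push-forward}
\nopagebreak

\begin{ssect}{}\label{res}
Near a point of $V_j$ lying on no other component, write
$\alpha=\rho\wedge dz/z$, where $z$ is a local equation of $V_j$ and
$\rho$ is holomorphic. The Poincar\'e residue is
$\res_{V_j}\alpha=\rho|_{V_j}$. It is a rational $(k-1)$-form on $V_j$
with at most first order poles along the normal crossing divisor cut out
by the other $V_i$.
\end{ssect}

\begin{ssect}{}\label{push}
Let $Y$ be the union of the $k$-dimensional components of $f(A)$. Let
$Z$ be the union of the singular locus of $Y$, the set $f(V)$, and the
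image of the locus where $\operatorname{rank}df<k$. Then $Z$ is closed,
$\dim Z<k$, and $f(A)\subset Y\cup Z$. Over $Y\smallsetminus Z$ the map
$f$ is a finite unramified covering. The {\em push-forward} $f_*\alpha$
is the regular $k$-form on $Y\smallsetminus Z$ obtained by summing
$\alpha$ over the sheets. We enlarge $Z$, keeping $\dim Z<k$, so that on
each component of $Y\smallsetminus Z$ this form vanishes either
identically or nowhere.
\end{ssect}

\medskip
{\sl b) Generic hyperplanes}
\nopagebreak

\begin{ssect}{}\label{generic}
We choose linear forms $L_0,\dots,L_k$ on $\PP^N$ one after another,
each from a dense Zariski open set depending on the previous choices,
and call them {\em generic}. Put $\ell_j=L_j/L_0$, and use the same
letters for pull-backs to $A$. Let $H_j\subset A$ be the divisor of
$L_j$, which may be empty. The open sets can be chosen so that:
\begin{itemize}
\item[(G1)] $V+H_0+\dots+H_k$ has normal crossings. In particular, no
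$k+1$ of its components have a common point.
\item[(G2)] The subspace $\Lambda=\{L_1=\dots=L_k=0\}$ misses $Z$ and
meets every component of $Y$.
\end{itemize}
Indeed, Bertini's theorem says that, in characteristic zero, a generic
member of a base point free linear system on a smooth projective variety
is a smooth divisor \cite[III.10.9]{H}. Applied to $A$ and to all
intersections of the divisors already present, it gives (G1). As for
(G2), a generic hyperplane lowers the dimension of a projective variety
by exactly one \cite[I.7.2]{H}.
\end{ssect}


\mysection{The Polar Chain Complex}

Let $X\subset\PP^N$ be any complex projective variety, possibly singular
or reducible. We recall the definitions of \cite{KR}.

\begin{defn}
Let $\hat\cC_k$ be the complex vector space with a basis consisting of
the triples $(A,f,\alpha)$ as in Sect.~2, with $A$ connected and
$f(A)\subset X$. Let $\cR_k\subset\hat\cC_k$ be spanned by the elements
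\begin{itemize}
\item[\rm(R1)] $\lambda(A,f,\alpha)-(A,f,\lambda\alpha)$, for
$\lambda\in\C$;
\item[\rm(R2)] $\sum_i(A_i,f_i,\alpha_i)$, where all $f_i(A_i)$ have
dimension $k$ and $\sum_if_{i*}\alpha_i=0$ on a dense open subset of
$\cup_if_i(A_i)$;
\item[\rm(R3)] $(A,f,\alpha)$, where $\dim f(A)<k$.
\end{itemize}
{\sl Polar $k$-chains} are the elements of $\cC_k(X)=\hat\cC_k/\cR_k$.
The {\sl boundary} is the linear map
$\partial\colon\hat\cC_k\to\hat\cC_{k-1}$ with
$$
\partial(A,f,\alpha)=2\pi i\sum_j\,(V_j,\,f|_{V_j},\,\res_{V_j}\alpha)\,.
$$
\end{defn}

\begin{ssect}{}\label{null}
To a sum $a=\sum_i\lambda_i(A_i,f_i,\alpha_i)\in\hat\cC_k$ we attach one
triple $(A,f,\alpha)$, where $A$ is the disjoint union of the $A_i$ and
$\alpha|_{A_i}=\lambda_i\alpha_i$. The triple attached to $\partial a$
is then $(\sqcup_jV_j,\,f,\,2\pi i\res\alpha)$. In these terms,
$$
a\in\cR_k\quad\Longleftrightarrow\quad f_*\alpha=0\,.
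$$
Indeed, $f_*\alpha$ depends linearly on $a$ and vanishes for
(R1)--(R3). Conversely, modulo (R1) and (R3) any $a$ is a sum of triples
with $k$-dimensional images, and $f_*\alpha=0$ says that this sum is of
type (R2).
\end{ssect}

\begin{ssect}{The section of a chain.}
Take $L_0,\dots,L_k$ generic for $(A,f,\alpha)$. By (G1), the set
$f^{-1}(\Lambda)=H_1\cap\dots\cap H_k$ is finite and avoids $V\cup H_0$,
and $\ell_1,\dots,\ell_k$ are local coordinates at each of its points.
So we can form the following linear combination of points of $X$:
$$
\sigma(a)=\sum_{P\in H_1\cap\dots\cap H_k}
\frac{\alpha}{d\ell_1\wedge\dots\wedge d\ell_k}(P)\cdot[f(P)]\,.
$$
For $k=0$ the sum is over all of $A$ and the denominator is $1$.
\end{ssect}

\begin{lemma}\label{test}
For any generic choice of $L_0,\dots,L_k$, one has $a\in\cR_k$ if and
only if $\sigma(a)=0$.
\end{lemma}

\begin{proof}
By (G2), the set $f^{-1}(\Lambda)$ lies over $Y\smallsetminus Z$. Hence
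the coefficient of a point $y\in\Lambda\cap Y$ in $\sigma(a)$ is the
value of $f_*\alpha/(d\ell_1\wedge\dots\wedge d\ell_k)$ at $y$. If
$f_*\alpha=0$, all these coefficients vanish. Otherwise $f_*\alpha$ is
nowhere zero on some component of $Y\smallsetminus Z$, and $\Lambda$
meets that component. It remains to recall \ref{null}.
\end{proof}

\begin{theo}\label{main}
We have $\partial\cR_k\subset\cR_{k-1}$. Thus $\partial$ descends to an
operator $\cC_k(X)\to\cC_{k-1}(X)$.
\end{theo}

\begin{proof}
Let $a\in\cR_k$, $k\geqslant1$, and let $(A,f,\alpha)$ be the attached
triple. Fix $L_0,\dots,L_{k-1}$ generic for both $a$ and $\partial a$,
and write $\sigma(\partial a)=\sum_yc_y[y]$. By Lemma~\ref{test}, it
suffices to show that all $c_y$ vanish.

By (G1), $C=H_1\cap\dots\cap H_{k-1}$ is a smooth projective curve,
possibly disconnected or empty ($C=A$ if $k=1$). For generic $L_k$ it
meets $V$, $H_0$ and $H_k$ transversely, in three disjoint sets. Define
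a rational 1-form $\omega$ on $C$ by requiring that
$$
\alpha=d\ell_1\wedge\dots\wedge d\ell_{k-1}\wedge\omega
\qquad\text{along }C.
$$
The form $\omega/\ell_k$ is regular off these three sets. We examine
them in turn.
\begin{itemize}
\item At $P\in C\cap H_0$ there is no pole. Indeed, put $u_j=L_j/L_k$.
Along $C$ we have $d\ell_j=du_j/u_0$ for $1\leqslant j<k$, so
$\omega/\ell_k=u_0^k\,\alpha/(du_1\wedge\dots\wedge du_{k-1})$, and the
$du_j$ are independent at $P$.
\item At $P\in C\cap H_k$, write
$\alpha=\varphi\,d\ell_1\wedge\dots\wedge d\ell_k$. Then
$\omega=\varphi\,d\ell_k$, and the residue is $\varphi(P)$.
\item At $P\in C\cap V$, write
$\alpha=\varphi\,d\ell_1\wedge\dots\wedge d\ell_{k-1}\wedge dz/z$, where
$z$ is a local equation of $V$. Then $\omega=\varphi\,dz/z$, and the
residue is $\varphi(P)/\ell_k(P)$. Note that
$\res\alpha=\varphi\,d\ell_1\wedge\dots\wedge d\ell_{k-1}|_V$.
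\end{itemize}
The residues of a rational 1-form on a smooth projective curve add up to
zero. Therefore
$$
\sum_{P\in C\cap H_k}\frac{\alpha}{d\ell_1\wedge\dots\wedge d\ell_k}(P)
\;+\;\frac1{2\pi i}\sum_y\frac{c_y}{\ell_k(y)}\;=\;0\,.
$$
The first sum is the sum of the coefficients of $\sigma(a)$, so it
vanishes by Lemma~\ref{test}.

The points $y$ lie in $\C^N=\{L_0\neq0\}$, and neither they nor the
$c_y$ depend on $L_k$. We have thus shown that the rational function
$\ell\mapsto\sum_yc_y/\ell(y)$, on the space of affine-linear functions
$\ell$ on $\C^N$, is zero. The functions $1/\ell(y)$ have poles along
pairwise distinct hyperplanes $\{\ell:\ell(y)=0\}$. Hence every $c_y$ is
zero.
\end{proof}

\begin{theo}
The operator $\partial$ on $\cC_\bullet(X)$ satisfies $\partial^2=0$.
\end{theo}

\begin{proof}
Here we keep the argument of \cite{KR}. Consider one triple
$(A,f,\alpha)$ and a component $S$ of $V_i\cap V_j$, $i\neq j$. Near a
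generic point of $S$, write
$\alpha=\rho\wedge\frac{dz_i}{z_i}\wedge\frac{dz_j}{z_j}$ with $\rho$
holomorphic. Then
$$
\res_S\res_{V_j}\alpha=\rho|_S=-\res_S\res_{V_i}\alpha\,.
$$
So, up to the factor $(2\pi i)^2$, the terms of
$\partial^2(A,f,\alpha)$ come in pairs
$(S,f|_S,\gamma)+(S,f|_S,-\gamma)$. Each pair lies in $\cR_{k-2}$ by
(R1).
\end{proof}

Thus $(\cC_\bullet(X),\partial)$ is a complex, and the polar homology
groups $HP_k(X)$ are defined for every projective $X$.

\begin{rem}
Every step above is algebraic. Once the factor $2\pi i$ is dropped, the
same proof works over any algebraically closed field of characteristic
zero.
\end{rem}


\end{document}
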